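\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\OO}{\mathcal{O}}

\title{The Matroid of Representative Triple Sets:\\ Graphic Structure, Maximum Rank and\\ Triple-Closure Computation in Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of a consistent set $R$ of rooted triples is representative if it has the same closure $\cl(R)$ as $R$. Seemann and Hellmuth proved that the minimal representative sets are the bases of a matroid, and conjectured that they have $\OO(n^2)$ elements, where $n$ is the number of leaves. We show that this matroid is the cycle matroid of an explicit multigraph and that, up to coloops, every graphic matroid occurs. We then determine its maximum rank exactly for every $n$. It equals $\binom n2-tn+\binom{t+2}{3}$, where $t$ is the largest integer with $\binom{t+1}{2}<n$. For $m=|R|$, a minimum representative set and a table that decides membership in $\cl(R)$ in constant time can be computed in $\OO(nm\log^3 n)$ time, or in $\OO(n^3)$ expected time. The previous bound was $\OO(nm^2)$, which is $\OO(n^7)$ for dense input. The cubic bound is optimal for listing the closure. Under the Strong Exponential Time Hypothesis, the bound $nm$ cannot be replaced by $(nm)^{1-\varepsilon}$.
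\end{abstract}

\section{Introduction}

A rooted triple $ab|c$ records that two taxa $a$ and $b$ are more closely related to each other than to a third taxon $c$. Many supertree methods assemble a phylogeny from such statements. If some tree displays all members of a triple set $R$, then $R$ is called \emph{consistent}; this can be tested with the algorithm \texttt{BUILD} of Aho et al.\ \cite{Aho}. The trees that display $R$ often agree on further triples. All triples on which they agree form the \emph{closure} $\cl(R)$, see \cite{BS,Bryant,GSS}. A subset $S\subseteq R$ with $\cl(S)=\cl(R)$ is called \emph{representative}. It is natural to ask what the inclusion-minimal representative sets look like, how large they can be, and how fast they can be found.

Let $R$ consist of $m$ triples on $n$ leaves. Steel \cite{Steel} showed that all minimal representative sets have size $n-2$ if $R$ defines a binary tree. Gr\"unewald, Steel and Swenson \cite{GSS} characterized the minimal sets that identify a given, not necessarily binary, tree. For arbitrary consistent $R$, Seemann and Hellmuth \cite{SH} proved that the minimal representative sets are the bases of a matroid, which we denote by $M(R)$. They computed both a basis and the closure in $\OO(nm^2)$ time, improving the $\OO(n^4m)$ closure algorithm of Bryant and Steel \cite{BS}. They also asked for a closer analysis of $M(R)$ and for faster algorithms, and conjectured that the rank of $M(R)$ is $\OO(n^2)$. Later work has treated closures of inconsistent triple sets \cite{Johnson} and related constraints in networks \cite{LAMSH,ELH}. We know of no improvement of the results of \cite{SH}.\footnote{A 2024 work of M.~Levy is cited in \cite{LAMSH} in connection with closures. We have not seen it and cannot exclude an overlap, in particular with Section~\ref{sec:graphic}.}

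In this contribution, we address all three questions. We construct a multigraph $H_R$ with edge set $R$ whose spanning forests are precisely the minimal representative sets. Thus $M(R)$ is graphic. This strengthens the main theorem of \cite{SH}, and the proof does not use that theorem. Since every graphic matroid is obtained from some $M(R)$ by deleting coloops, no smaller minor-closed class contains all these matroids. From $H_R$ we derive the largest possible size of a minimal representative set for every $n$. Asymptotically it is
\[
\binom n2-\frac{2\sqrt2}{3}\,n^{3/2}+\OO(n),
\]
which settles the conjecture in a sharp form. Finally, we compute $H_R$ in $\OO(nm\log^3n)$ time, or in $\OO(n^3)$ expected time, and give a conditional lower bound that matches the first bound on sparse input.

Our starting point is the family of maximal two-component Ahographs that was introduced in \cite{SH}. The characterization of minimality by bridges in \cite[Lemma 4.6]{SH} is the closest precursor of $H_R$. Dynamic connectivity was first applied to Ahographs by Henzinger, King and Warnow \cite{HKW}, in order to speed up \texttt{BUILD}.

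The paper proceeds as follows. Section~\ref{sec:prelim} collects notation and known results, and Section~\ref{sec:blocks} treats the maximal two-component Ahographs. The graphic structure is established in Section~\ref{sec:graphic} (Theorems~\ref{thm:graphic} and~\ref{thm:converse}) and the maximum rank in Section~\ref{sec:rank} (Theorem~\ref{thm:rank}). Section~\ref{sec:algo} contains the algorithm (Theorem~\ref{thm:algo}) and Section~\ref{sec:lower} the lower bound (Theorem~\ref{thm:lower}). Open problems are listed in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

Phylogenetic trees are rooted, and each inner vertex has at least two children. The \emph{cluster} $C(v)$ of a vertex $v$ is the set of leaves below $v$. For distinct leaves $a,b,c$, a tree \emph{displays} the triple $ab|c=ba|c$ if one of its clusters contains $a$ and $b$ but not $c$. We call $c$ the \emph{outgroup} of $ab|c$, and say that $ab|c$ is \emph{inside} a set $X$ if $a,b,c\in X$. The set of leaves that occur in a triple set $S$ is $L_S$. For consistent $S$, the closure $\cl(S)$ consists of the triples displayed by every tree on $L_S$ that displays $S$. The operator $\cl$ is extensive, monotone and idempotent \cite{BS}.

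Throughout, $R$ is a non-empty consistent triple set, $L=L_R$, $n=|L|$ and $m=|R|$. Hence $3\le n\le 3m$ and $m\le\binom n3$. We abbreviate $\{x,y\}$ by $xy$.

For a triple set $S$ and a set $X$ of leaves, the \emph{Ahograph} $[S,X]$ is the simple graph on $X$ in which $ab$ is an edge if $ab|c\in S$ for some $c\in X$. Enlarging $S$ or $X$ yields a supergraph; we use this without further mention.

\begin{theorem}[\cite{Aho,BS}]\label{thm:aho}
A triple set $S$ is consistent if and only if $[S,X]$ is disconnected whenever $|X|\ge2$. In this case, \texttt{BUILD} finds a tree that displays $S$ in $\OO(|S||L_S|)$ time.
\end{theorem}

\begin{theorem}[{\cite[Cor.~3.9]{Bryant}}]\label{thm:bryant}
Let $S$ be consistent. Then $ab|c\in\cl(S)$ if and only if some Ahograph $[S,X]$ has exactly two components $A$ and $B$, where $a,b\in A$ and $c\in B$.
\end{theorem}

Both theorems are usually stated for $X\subseteq L_S$. This restriction is immaterial, since a leaf outside $L_S$ is isolated in $[S,X]$. In Theorem~\ref{thm:bryant}, such a leaf would have to be $c$, and then $[S,X\setminus\{c\}]$ would be connected, which is impossible.

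Multigraphs may have loops and parallel edges. A \emph{spanning forest} of a multigraph $H$ consists of the edges of one spanning tree of each component. The spanning forests are the bases of the \emph{cycle matroid} of $H$, and matroids of this form are called \emph{graphic}. A \emph{coloop} is an element that lies in every basis. See \cite{Oxley} for background.

The algorithm uses two known data structures.

\begin{theorem}\label{thm:dyn}
Consider a simple graph on $N$ vertices and queries that ask whether two given vertices lie in the same component.
\begin{enumerate}
\item Starting without edges, insertions and deletions of edges and queries can be handled deterministically in $\OO(\log^2N)$ amortized time each \cite{HLT}.
\item Starting from an arbitrary graph, a Las Vegas algorithm handles any sequence of edge deletions in $\OO(N^2)$ expected total time and answers each query in constant time \cite{Thorup}.
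\end{enumerate}
\end{theorem}

\section{Blocks and Representative Triple Sets}\label{sec:blocks}

The material of this section is essentially contained in \cite[Section~3 and Theorem~5.1]{SH}. We also admit pairs of singletons, which are important for the counting in Section~\ref{sec:rank}, and therefore include the short proofs.

\begin{definition}
Let $S\subseteq R$. An \emph{$S$-pair} is a set $\{A,B\}$ with $A,B\subseteq L$ such that $[S,A\cup B]$ has exactly the two components $A$ and $B$.

For disjoint non-empty sets $A,B$, we say that $\{A,B\}$ has the \emph{sides} $A$ and $B$ and \emph{covers} all $xy$ with $x\in A$ and $y\in B$. It lies \emph{below} $\{A',B'\}$ if one of its sides is contained in $A'$ and the other in $B'$.

A \emph{block} of $R$ is an $R$-pair that is maximal in this order. It is \emph{trivial} if both sides are singletons.
\end{definition}

The non-trivial blocks form the set $\mathfrak L^\star_R(R)$ of \cite{SH}.

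\begin{lemma}\label{lem:pair}
Let $S\subseteq R$ and let $U,V\subseteq L$ be non-empty with $|U\cup V|\ge2$. If $U$ and $V$ both induce connected subgraphs of $[S,U\cup V]$, then $\{U,V\}$ is an $S$-pair. In particular, every $S$-pair is an $R$-pair.
\end{lemma}
\begin{proof}
The graph $[S,U\cup V]$ is disconnected by Theorem~\ref{thm:aho}. Hence $U$ and $V$ are disjoint and no edge joins them. The last statement follows by applying the first one to $R$.
\end{proof}

\begin{lemma}\label{lem:block}
The blocks of $R$ have the following properties.
\begin{enumerate}
\item Each $xy\in\binom L2$ is covered by exactly one block, and every $R$-pair that covers $xy$ lies below this block.
\item If $A$ is a side of a block and an $R$-pair $\{C,D\}$ covers some $xy\subseteq A$, then $C\cup D\subseteq A$.
\item We have $ab|c\in\cl(R)$ if and only if there is a block $\{A,B\}$ with $a,b\in A$ and $c\in B$. This block is unique.
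\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $R$-pair $\{\{x\},\{y\}\}$ covers $xy$. If $\{A,B\}$ and $\{C,D\}$ are $R$-pairs with $x\in A\cap C$ and $y\in B\cap D$, then $\{A\cup C,B\cup D\}$ is an $R$-pair by Lemma~\ref{lem:pair}. So there is a greatest $R$-pair that covers $xy$. Any pair above it also covers $xy$, and thus it is a block.

(2) Let $\{A,B\}$ be the block. Since $C$ and $D$ both meet $A$, Lemma~\ref{lem:pair} shows that $\{A\cup C\cup D,B\}$ is an $R$-pair. By maximality, it equals $\{A,B\}$.

(3) This follows from (1) and Theorem~\ref{thm:bryant}.
\end{proof}

\begin{lemma}\label{lem:same}
Let $S\subseteq R$ be representative. Then $S$ and $R$ have the same blocks. Moreover, $[S,A]$ and $[R,A]$ have the same components for every side $A$ of a block.
\end{lemma}
\begin{proof}
Let $\{A,B\}$ be a block of $R$, and let $ab|c\in R$ with $a,b\in A$ and $c\in A\cup B$. Since $ab|c\in\cl(S)$, there is an $S$-pair $\{C,D\}$ with $a,b\in C$ and $c\in D$. This is also an $R$-pair. If $c\in A$, then $C\cup D\subseteq A$ by Lemma~\ref{lem:block}(2), and so $a$ and $b$ are connected in $[S,A]$. This proves the second statement. If $c\in B$, then $C\subseteq A$ and $D\subseteq B$ by Lemma~\ref{lem:block}(1).

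In both cases, $[S,A\cup B]$ contains a path from $a$ to $b$ within $A$. Hence $A$, and by symmetry $B$, is connected in $[S,A\cup B]$. Thus every block of $R$ is an $S$-pair. Since every $S$-pair lies below a block of $R$, the first statement follows.
\end{proof}

\section{The Graphic Structure of Minimal Representative Triple Sets}\label{sec:graphic}

An \emph{ordered block} is an ordered pair $(A,B)$ such that $\{A,B\}$ is a block. Let $k(A)$ be the number of components of $[R,A]$. By Theorem~\ref{thm:aho}, $k(A)\ge2$ whenever $|A|\ge2$.

\begin{definition}
For an ordered block $(A,B)$, the multigraph $H_{A,B}$ has the components of $[R,A]$ as vertices. Its edges are the triples $ab|c\in R$ with $a,b\in A$ and $c\in B$, where $ab|c$ joins the component of $a$ to the component of $b$. The multigraph $H_R$ is the disjoint union of all $H_{A,B}$.
\end{definition}

By Lemma~\ref{lem:block}(3), each triple of $R$ occurs exactly once as an edge of $H_R$. Each $H_{A,B}$ is connected, because $A$ is connected in $[R,A\cup B]$. By way of illustration, let $R=\{ab|c,\,ac|d,\,bc|d\}$. The non-trivial blocks are $\{\{a,b\},\{c\}\}$ and $\{\{a,b,c\},\{d\}\}$. The first contributes the edge $ab|c$ between $\{a\}$ and $\{b\}$. The second contributes the parallel edges $ac|d$ and $bc|d$ between $\{a,b\}$ and $\{c\}$.

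\begin{theorem}\label{thm:graphic}
A set $S\subseteq R$ is representative if and only if it contains a spanning forest of $H_R$. Consequently, $M(R)$ is the cycle matroid of $H_R$, and every minimal representative set has size
\begin{equation}\label{eq:rank}
\rk(R)=\sum_{\text{blocks }\{A,B\}}\bigl(k(A)+k(B)-2\bigr).
\end{equation}
\end{theorem}
\begin{proof}
Let $S$ be representative and let $(A,B)$ be an ordered block. By Lemma~\ref{lem:same}, $A$ is a component of $[S,A\cup B]$. An edge of this component that is supported by a triple inside $A$ stays within one vertex of $H_{A,B}$. Every other edge is supported by a triple of $S$ that is an edge of $H_{A,B}$. Hence $S$ contains a spanning tree of $H_{A,B}$.

Conversely, let $S$ contain a spanning tree of every $H_{A,B}$. We show by induction on $|A\cup B|$ that each block $\{A,B\}$ of $R$ is an $S$-pair. Consider a triple $ab|c\in R$ inside $A$, and let $\{C,D\}$ be the block with $a,b\in C$ and $c\in D$. Lemma~\ref{lem:block}(2) gives $C\cup D\subseteq A$. By induction, $\{C,D\}$ is an $S$-pair, so $a$ and $b$ are connected in $[S,A]$. Therefore $[S,A]$ and $[R,A]$ have the same components. The spanning tree of $H_{A,B}$ links these components, and so $A$ is connected in $[S,A\cup B]$. The same holds for $B$, and Lemma~\ref{lem:pair} completes the induction. Now Lemma~\ref{lem:block}(3) and Theorem~\ref{thm:bryant} yield $\cl(R)\subseteq\cl(S)$. Thus $S$ is representative.

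Finally, a spanning tree of $H_{A,B}$ has $k(A)-1$ edges, which gives \eqref{eq:rank}.
\end{proof}

If $R$ consists of all triples displayed by a tree, then the blocks are the pairs of clusters of siblings. In this case, \eqref{eq:rank} becomes the sum of $(c(u)-1)(c(v)-1)$ over all inner edges $uv$, where $c(\cdot)$ counts children. This is the value found in \cite{GSS,SH}.

We next show that the class of graphic matroids is the right one.

\begin{theorem}\label{thm:converse}
Let $G$ be a multigraph with at least one edge. There is a consistent triple set $R$ such that the cycle matroid of $G$ is, up to isomorphism, obtained from $M(R)$ by deleting coloops. If $G$ is simple, then no deletion is needed.
\end{theorem}
\begin{proof}
Identifying two vertices from different components changes neither the cycle matroid nor simplicity. So we may assume that $G$ is connected. If $G$ is simple, take a new leaf $z$ and put $R=\{uv|z: uv\in E(G)\}$. Then $R$ is consistent, $\{V(G),\{z\}\}$ is a block, and $H_{V(G),\{z\}}\cong G$.

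In general, let $A$ be the set of half-edges of $G$, and let $A_v$ be the set of half-edges at the vertex $v$. Choose a path on each $A_v$, an element $h_0\in A$, and new leaves $y,z$. Let $R$ consist of $hh'|y$ for each edge $hh'$ of these paths, of $hh'|z$ for the two halves $h,h'$ of each edge of $G$, and of $h_0y|z$. A tree with the clusters $A$ and $A\cup\{y\}$ displays $R$.

The pair $\{A\cup\{y\},\{z\}\}$ is a block, and the components of $[R,A\cup\{y\}]$ are $\{y\}$ and the sets $A_v$. Hence $H_{A\cup\{y\},\{z\}}$ is $G$ with one pendant edge added. By Lemma~\ref{lem:block}(2), the triples with outgroup $y$ belong to the blocks $\{A_v,\{y\}\}$, and each $H_{A_v,\{y\}}$ is a path. So all additional edges of $H_R$ are coloops.
\end{proof}

The coloops cannot be avoided in general. For instance, the only element of a one-element set $R$ is never a loop.

\section{The Maximum Size of Minimal Representative Triple Sets}\label{sec:rank}

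For $\ell\ge1$, let $\tau(\ell)$ be the largest integer $t\ge0$ with $\binom{t+1}2<\ell$. Thus $\tau$ takes the values $0,1,1,2,2,2,3,\dots$. We put
\[
g(n)=\sum_{\ell=1}^n\tau(\ell)=\sum_{j=1}^{t}\Bigl(n-\binom{j+1}2\Bigr)=tn-\binom{t+2}3,\qquad\text{where } t=\tau(n).
\]
Our aim is to prove $\rk(R)\le\binom n2-g(n)$. The blocks partition the edges of the complete graph on $L$ into complete bipartite graphs. We first refine this partition into at most $\binom n2-\rk(R)$ stars of a special kind, and then show that at least $g(n)$ such stars are needed.

\begin{definition}
A \emph{star} with \emph{centre} $u$ and non-empty set of \emph{tips} $Q$, where $u\notin Q$, is the edge set $\{ux:x\in Q\}$. For a star with one edge, both ends count as centres. A partition of the edges of a complete graph into stars is \emph{admissible} if, for any two distinct tips $x,y$ of the same star, the single edge $xy$ is a star of the partition.
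\end{definition}

Let $G_R$ be the graph on $L$ in which $xy$ is an edge if $\{\{x\},\{y\}\}$ is a block of $R$.

\begin{lemma}\label{lem:cliques}
Every side $A$ of a block can be partitioned into at most $|A|-k(A)+1$ cliques of $G_R$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:block}(2), a block that covers some $xy\subseteq A$ has both sides in $A$. Each of its sides therefore lies in one component of $[R,A]$. In particular, the block is trivial if $x$ and $y$ are isolated in $[R,A]$. So the isolated vertices of $[R,A]$, if there are any, form a clique of $G_R$.

Now let $K$ be a component of $[R,A]$ with $|K|\ge2$. There is a triple $ab|c\in R$ with $a,b\in K$ and $c\in A$. The block that covers $ac$ has a side containing $a$ and $b$, and this side lies in $K$. Among all sides of blocks that lie in $K$ and have at least two elements, choose an inclusion-minimal one, say $C$. Take distinct $x,y\in C$. By Lemma~\ref{lem:block}(2), the sides of the block covering $xy$ are proper subsets of $C$, and hence singletons. Thus $K$ contains an edge of $G_R$ and can be partitioned into $|K|-1$ cliques.

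In total we have used at most $1+\sum_K(|K|-1)=1+|A|-k(A)$ cliques.
\end{proof}

\begin{lemma}\label{lem:refine}
The complete graph on $L$ has an admissible partition into at most $\binom n2-\rk(R)$ stars.
\end{lemma}
\begin{proof}
We partition the edges covered by a block $\{A,B\}$ into at most $|A||B|-(k(A)+k(B)-2)$ stars. A trivial block becomes one star. Otherwise we may assume that $|A|\ge2$, so that $k(A)\ge2$. For each $u\in B$ and each clique $Q$ in the partition of $A$ from Lemma~\ref{lem:cliques}, take the star with centre $u$ and tips $Q$. This gives at most $|A||B|-|B|(k(A)-1)$ stars, and
\[
|B|(k(A)-1)\ge (k(A)-1)+(|B|-1)\ge k(A)+k(B)-2 .
\]
Any two tips of one star form a trivial block, so the partition is admissible. The bound follows from \eqref{eq:rank}, since the numbers $|A||B|$ sum to $\binom n2$ by Lemma~\ref{lem:block}(1).
\end{proof}

The next proof uses the vertex weights known from the Caro--Wei bound on the independence number, see \cite{AS}.

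\begin{lemma}\label{lem:stars}
Every admissible partition of the complete graph on $n\ge1$ vertices has at least $g(n)$ stars.
\end{lemma}
\begin{proof}
We use induction on $n$. The case $n=1$ is trivial, so let $n\ge2$ and $t=\tau(n)$.

\medskip\noindent\emph{Claim: Some vertex is a centre of at least $t$ stars.}

\smallskip\noindent\emph{Proof of the Claim.}
Call a star \emph{large} if it has at least two edges. For a vertex $u$, let $d_u$ be the number of one-edge stars that contain $u$, and let $s_u$ be the number of large stars with centre $u$. Put $\lambda_u=1/(d_u+1)$ and $W=\sum_u\lambda_u$. Suppose that the claim fails. Then $d_u+s_u\le t-1$, that is, $s_u\le t-1/\lambda_u$ for all $u$.

We estimate $W^2=\sum_u\lambda_u^2+2\sum_{xy}\lambda_x\lambda_y$ star by star. A one-edge star $xy$ contributes $2\lambda_x\lambda_y\le\lambda_x^2+\lambda_y^2$. Consider a large star with centre $u$ and tips $Q$. By admissibility, $d_x\ge|Q|-1$ for all $x\in Q$. Hence $\sum_{x\in Q}\lambda_x\le1$, and the star contributes at most $2\lambda_u$. Therefore
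\[
W^2\le\sum_u(d_u+1)\lambda_u^2+2\sum_u\lambda_us_u\le W+2(tW-n).
\]
It follows that
\[
2n\le W(2t+1-W)\le\bigl(t+\tfrac12\bigr)^2=t(t+1)+\tfrac14 .
\]
Since $n$ is an integer, $n\le\binom{t+1}2$. This contradicts $t=\tau(n)$ and proves the claim.

\medskip
Delete a vertex $u$ as in the claim. All stars of which $u$ is a centre disappear, and every other star loses at most one tip. What remains is an admissible partition on $n-1$ vertices. So the original partition has at least $g(n-1)+\tau(n)=g(n)$ stars.
\end{proof}

\begin{theorem}\label{thm:rank}
Let $n\ge3$ and let $t$ be the largest integer with $\binom{t+1}2<n$. Every minimal representative set of a consistent triple set on $n$ leaves has at most
\[
\binom n2-tn+\binom{t+2}3=\binom n2-\frac{2\sqrt2}3\,n^{3/2}+\OO(n)
\]
elements. This bound is attained for every $n\geq 3$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemmas~\ref{lem:refine} and~\ref{lem:stars}, and the asymptotic form from $t=\sqrt{2n}+\OO(1)$.

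For the construction, list the pairs $(i,j)$ of non-negative integers by non-decreasing sum $i+j$, and let $L$ consist of the first $n$ pairs. The $\ell$-th pair has sum $\tau(\ell)$. Let the \emph{row} $X_i$ consist of the elements of $L$ with first entry $i$. A non-empty row has the form $X_i=\{(i,0),\dots,(i,|X_i|-1)\}$. Define
\[
R=\bigl\{ab|c:\ a=(i,0),\ b\in X_i\setminus\{a\},\ c\in X_{i'},\ 0\le i<i'\bigr\}.
\]
Since $n\ge3$, we have $|X_0|\ge2$ and $X_1\ne\emptyset$, so $L_R=L$. A tree that has all non-empty rows as clusters displays $R$. Moreover,
\[
|R|=\sum_{i<i'}(|X_i|-1)|X_{i'}|
=\binom n2-\sum_i\binom{|X_i|}2-\sum_i i\,|X_i|
=\binom n2-\sum_{(i,j)\in L}(i+j)=\binom n2-g(n).
\]

It remains to show that no proper subset of $R$ is representative. Otherwise, some $r=ab|c\in R$ with $a=(i,0)$ and $c\in X_{i'}$ lies in $\cl(S)$, where $S=R\setminus\{r\}$. Let $\{A,B\}$ be an $S$-pair with $a,b\in A$ and $c\in B$. Every edge of an Ahograph lies within a row and needs an outgroup from a later row. Hence $A\subseteq X_i$ and $B\subseteq X_{i'}$, and $B$ contains no edge. So $B=\{c\}$, and all edges within $A$ come from triples with outgroup $c$. The only such triple of $R$ that contains $b$ is $r$. Thus $b$ is isolated in $[S,A\cup B]$, a contradiction.
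\end{proof}

For $n=3,\dots,10$, the maximum sizes are $1,2,4,7,10,14,19,25$.

\section{Computing the Closure and Minimum Representative Triple Sets}\label{sec:algo}

The algorithm in \cite{SH} determines the block of each triple separately. We find all blocks together, by successively refining a partition of $\binom L2$. As a first step, we thin out the input.

For each $c\in L$, choose a spanning forest $F_c$ of the graph on $L\setminus\{c\}$ with edge set $\{ab:ab|c\in R\}$. Put
\[
R_0=\{ab|c: c\in L,\ ab\in F_c\}\qquad\text{and}\qquad w(Z)=\sum_{c\in Z}(1+|F_c|)\quad\text{for }Z\subseteq L.
\]
Note that $w(L)=n+|R_0|=\OO(\min\{m,n^2\})$.

\begin{lemma}\label{lem:sparse}
The set $R_0$ is representative. After $\OO(m+n^2)$ preprocessing time, the triples of $R_0$ inside a given set $Z$ can be listed in $\OO(\min\{w(Z),|Z|^2\})$ time.
\end{lemma}
\begin{proof}
For $ab|c\in R$, let $P$ be the vertex set of the path from $a$ to $b$ in $F_c$. By Lemma~\ref{lem:pair}, $\{P,\{c\}\}$ is an $R_0$-pair. Hence $R\subseteq\cl(R_0)$, and $R_0$ is representative. The forests are found by graph search. We root their trees and store each $F_c$ both as an edge list and as an array of parents. Given $Z$, we either scan the lists of all $c\in Z$, or test for all distinct $a,c\in Z$ whether $a$ has a parent in $F_c$ that lies in $Z$.
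\end{proof}

This simple step already shows $\rk(R)=\OO(n^2)$, although with twice the leading constant of Theorem~\ref{thm:rank}. By Lemma~\ref{lem:same}, $R_0$ has the same blocks as $R$.

\begin{definition}
A \emph{cell} is a pair $\{X,Y\}$ of disjoint non-empty subsets of $L$ such that, for all $x\in X$ and $y\in Y$, the block covering $xy$ lies below $\{X,Y\}$.
\end{definition}

\begin{lemma}\label{lem:cell}
Cells have the following properties.
\begin{enumerate}
\item If $u,v$ are siblings in a tree on $L$ that displays $R_0$, then $\{C(u),C(v)\}$ is a cell.
\item If $\{X,Y\}$ is a cell, then no edge of $[R_0,X\cup Y]$ joins $X$ and $Y$. If $X$ and $Y$ are both connected in this graph, then $\{X,Y\}$ is a block.
\item If $\{X,Y\}$ is a cell and $X_1\subsetneq X$ is a component of $[R_0,X\cup Y]$, then $\{X_1,Y\}$ and $\{X\setminus X_1,Y\}$ are cells.
\end{enumerate}
\end{lemma}
\begin{proof}
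(1) Let $\{A,B\}$ be a block with $x\in A\cap C(u)$ and $y\in B\cap C(v)$. For each $a\in A\setminus\{x\}$, the triple $ax|y$ lies in $\cl(R_0)$ and is thus displayed by the tree. This forces $a\in C(u)$. Symmetrically, $B\subseteq C(v)$.

(2) Suppose that $xy|z\in R_0$ with $x\in X$, $y\in Y$ and, say, $z\in X$. The block covering $yz$ has $x$ and $y$ on the same side, so it does not lie below $\{X,Y\}$. This is a contradiction. If $X$ and $Y$ are connected, then $\{X,Y\}$ is an $R$-pair and lies below a block. That block in turn lies below $\{X,Y\}$.

(3) If $\{A,B\}$ is a block with $A\subseteq X$ and $B\subseteq Y$, then $A$ is connected in $[R_0,X\cup Y]$. So $A$ lies in $X_1$ or in $X\setminus X_1$.
\end{proof}

\begin{algorithm}[t]
\caption{\texttt{Compute all blocks}}\label{alg:blocks}
\begin{algorithmic}[1]
\Require A consistent triple set $R$
\Ensure The blocks of $R$
\State Compute $R_0$, apply \texttt{BUILD} to $R_0$ and refine the result to a binary tree $T$
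\State $\mathcal Q\gets\{\{C(u),C(v)\}: u,v\text{ are siblings in }T\}$
\While{$\mathcal Q\ne\emptyset$}
  \State Remove some $\{X,Y\}$ from $\mathcal Q$ \Comment{a \emph{phase} starts}
  \While{$X$ or $Y$ is disconnected in $[R_0,X\cup Y]$}
    \State Name the sides so that $X$ is disconnected
    \State Choose a component $X_1\subseteq X$ with $|X_1|\le|X|/2$
    \State Add $\{X_1,Y\}$ to $\mathcal Q$ and put $X\gets X\setminus X_1$ \Comment{a \emph{split}}
  \EndWhile
  \State Output $\{X,Y\}$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:phases}
Algorithm~\ref{alg:blocks} outputs exactly the blocks of $R$. Let $Z_1,\dots,Z_p$ be the sets $X\cup Y$ at the starts of its phases. Then each leaf lies in at most $n(1+\log_2n)$ of the $Z_i$, and $\sum_i|Z_i|^2=\OO(n^3)$.
\end{lemma}
\begin{proof}
Call a pair \emph{present} if it is in $\mathcal Q$, is being processed, or has been output. By Lemma~\ref{lem:cell}, the present pairs are always cells, and each $xy\in\binom L2$ is covered by exactly one of them. Every split increases their number, so the algorithm terminates. At the end all present pairs are blocks, and by Lemma~\ref{lem:block}(1) no block is missing.

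Each $Z_i$ comes from one of the $n-1$ initial cells or is the set $X_1\cup Y$ of a split. Fix a leaf $v$. The sides opposite to $v$ in the present cells that contain $v$ partition $L\setminus\{v\}$. A split with $v\in Y$ increases the number of parts by one, and other splits leave this partition unchanged. Hence
\begin{equation}\label{eq:splits}
\#\{\text{initial cells containing }v\}+\#\{\text{splits with }v\in Y\}\le n-1 .
\end{equation}
Charge each split with $v\in X_1$ to an arbitrary $y\in Y$. In the present cell that covers $vy$, the side containing $v$ never grows, and it loses at least half of its elements whenever $y$ is charged. So there are at most $(n-1)\log_2n$ such splits. This proves the first bound.

The initial cells contribute at most $n^3$ to $\sum_i|Z_i|^2$. For a split, put $X_2=X\setminus X_1$. It contributes
\[
(|X_1|+|Y|)^2\le2|X_1||X_2|+2n|Y|.
\]
By \eqref{eq:splits}, the numbers $|Y|$ sum to at most $n^2$. If $(x_1,x_2,y)\in X_1\times X_2\times Y$, then $x_1y$ and $x_2y$ are covered by the same present cell before the split and never afterwards. So these product sets are disjoint for different splits, and the numbers $|X_1||X_2|$ sum to at most $n^3$.
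\end{proof}

\begin{theorem}\label{thm:algo}
Let $R$ be a consistent set of $m$ triples on $n$ leaves. The following can be computed deterministically in $\OO(nm\log^3n)$ time, and by a Las Vegas algorithm in $\OO(n^3)$ expected time:
\begin{enumerate}
\item the blocks of $R$ and the multigraph $H_R$;
\item a table of size $\OO(n^2)$ that decides $ab|c\in\cl(R)$ in constant time;
\item a representative set of minimum size and, if the triples are weighted, one of least or greatest weight among these.
\end{enumerate}
The closure can then be listed in $\OO(n^2+|\cl(R)|)$ further time. In particular, it can be listed in $\OO(n^3)$ expected total time.
\end{theorem}
\begin{proof}
The first two lines of Algorithm~\ref{alg:blocks} take $\OO(m+n^2+n|R_0|)$ time, which is within both bounds.

Consider a phase that starts with $Z=X\cup Y$. We list the triples of $R_0$ inside $Z$ and build $[R_0,Z]$. For each edge we count the triples that support it, and for each leaf we list the triples that contain it. When $X_1$ is split off, we discard all triples with a leaf in $X_1$ and delete the edges whose counters reach zero. The vertices of $X_1$ become isolated and are ignored from then on. By Lemma~\ref{lem:sparse}, this bookkeeping takes $\OO(\min\{w(Z),|Z|^2\})$ time per phase.

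For each of $X$ and $Y$, we also maintain the list of its components, with their vertices and sizes. If a list has more than one entry, the smaller of any two entries can serve as $X_1$. After deleting an edge $ab$, we ask whether $a$ and $b$ are still connected. If not, the lists are updated in one of two ways.

\emph{Deterministic version.} We answer the queries with Theorem~\ref{thm:dyn}(1). Following Even and Shiloach \cite{ES}, we search from $a$ and from $b$ in alternating steps until one search ends, and move the vertices it has found to a new entry. The cost is proportional to the size of the smaller of the two new components, counting vertices and edges. Each vertex or edge lies in the smaller component $\OO(\log n)$ times. Hence the phase takes $\OO(w(Z)\log^2n)$ time. By Lemma~\ref{lem:phases},
\[
\sum_iw(Z_i)\le n(1+\log_2n)\,w(L)=\OO(nm\log n),
\]
so all phases together take $\OO(nm\log^3n)$ time.

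\emph{Randomized version.} We use Theorem~\ref{thm:dyn}(2), and find the new component of $a$ by one query for each vertex of $Z$. This happens fewer than $|Z|$ times in the phase. The sequence of operations does not depend on the random choices. So the phase takes $\OO(|Z|^2)$ expected time, and the total is $\OO(n^3)$ by Lemma~\ref{lem:phases}.

Next, we compute the components of $[R_0,A]$ for each ordered block $(A,B)$. By Lemma~\ref{lem:same}, they are the vertices of $H_{A,B}$. Each leaf lies in at most $n-1$ blocks, so this takes $\OO(n\,w(L))$ time. For $a\in A$ and $c\in B$, we store the block and the vertex of $H_{A,B}$ that contains $a$ at position $(a,c)$ of a table. The two ends of an edge $ab|c$ of $H_R$ are then found at the positions $(a,c)$ and $(b,c)$. By Lemma~\ref{lem:block}(3), an arbitrary triple $ab|c$ lies in $\cl(R)$ if and only if these two positions hold the same block. The same lemma allows us to list $\cl(R)$ block by block without repetition.

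By Theorem~\ref{thm:graphic}, item (3) asks for a spanning forest of $H_R$ of least or greatest weight. Since $H_R$ has $m$ edges and at most $n^2$ vertices, such a forest can be found in $\OO(m+n^2\log n)$ time \cite{FT}.
\end{proof}

\section{Lower Bounds for the Time Complexity}\label{sec:lower}

If $R$ defines a binary tree, then $|\cl(R)|=\binom n3$. So the cubic bound for listing the closure is optimal as a function of $n$. One might still hope for a much faster method when input and output are both small. We show that this would have consequences for the problem \textsc{Orthogonal Vectors}.

An instance of this problem consists of two families $\mathcal X,\mathcal Y$ of $N$ non-empty subsets of $[d]=\{1,\dots,d\}$. It is a \emph{yes-instance} if $x\cap y=\emptyset$ for some $x\in\mathcal X$ and $y\in\mathcal Y$, and a \emph{no-instance} otherwise. Williams \cite{Williams} showed that an algorithm with running time $N^{2-\varepsilon}d^{\OO(1)}$, for any fixed $\varepsilon>0$, would refute the Strong Exponential Time Hypothesis.

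Let $\mathcal Y=\{y_1,\dots,y_N\}$. We build an edge-coloured graph $\Gamma$ in the shape of a ladder. It consists of
\begin{itemize}
\item a path $s_{-1},s_0,s_1,\dots,s_N$, coloured alternately with new colours $\alpha,\alpha'$;
\item a path $t_0,t_1,\dots,t_N$, coloured alternately with new colours $\beta,\beta'$;
\item for each $j\in\{1,\dots,N\}$, a path from $s_j$ to $t_j$ with new inner vertices, the \emph{$j$-th rung}, which has exactly one edge of each colour in $y_j$ and no other edges.
\end{itemize}
Each colour class is a matching. As leaves we use the vertices of $\Gamma$, the colours, and one leaf $z_x$ for each $x\in\mathcal X$. Put
\[
P=\{s_0,s_{-1},\beta,\beta'\}\qquad\text{and}\qquad Q_x=\{t_0,\alpha,\alpha'\}\cup([d]\setminus x).
\]
Let $R$ contain $uv|e$ for each edge $uv$ of $\Gamma$, where $e$ is its colour. In addition, for each $x\in\mathcal X$, let $R$ contain $s_0p|z_x$ for all $p\in P\setminus\{s_0\}$ and $t_0q|z_x$ for all $q\in Q_x\setminus\{t_0\}$. The set $R$ is displayed by a tree in which $V(\Gamma)$ is a cluster and $V(\Gamma)$ together with the colours is a cluster. Moreover, $n,m=\OO(Nd)$.

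\begin{lemma}\label{lem:ov}
For a yes-instance, $R$ has a proper representative subset, and $s_0t_0|z_x\in\cl(R)$ for some $x\in\mathcal X$. For a no-instance, neither of these statements holds, and $|\cl(R)|=\OO(Nd^2)$.
\end{lemma}
\begin{proof}
Suppose that $x\cap y_j=\emptyset$, and put $r=s_0s_{-1}|z_x$. Let $A$ consist of $P$, $Q_x$, all $s_i$ and $t_i$, and the vertices of the $j$-th rung. Then $A$ contains $\alpha,\alpha',\beta,\beta'$ and all colours in $y_j$. So $A$ is connected in $[R\setminus\{r\},A\cup\{z_x\}]$. By Lemma~\ref{lem:pair} and Theorem~\ref{thm:bryant}, both $r$ and $s_0t_0|z_x$ lie in $\cl(R\setminus\{r\})$.

Now consider a no-instance, and let $\{A,B\}$ be an $R$-pair with $|A|\ge2$. Suppose first that $A\cup B$ contains no leaf $z_x$. Then all colours are isolated in $[R,A\cup B]$, and every edge needs its colour as an outgroup. Hence $B=\{e\}$ for a colour $e$, and $A$ is a single edge of the matching of colour $e$.

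Suppose next that $z_x\in A\cup B$. The leaves of this type are isolated in every Ahograph, so $B=\{z_x\}$ and $A$ contains none of them. Each edge of $[R,A\cup B]$ belongs to the star on $P$ with centre $s_0$, belongs to the star on $Q_x$ with centre $t_0$, or is an edge of $\Gamma$ whose colour lies in $A$. A colour in $A$ is not isolated and thus lies in $P\cup Q_x$. As $A$ contains an edge, it follows that $A$ meets $P\cup Q_x$. It also follows that no colour from $x$ lies in $A$, so at least one edge of each rung is missing. Therefore no path joins $P$ to $Q_x$, and $A$ meets exactly one of these two sets. If $A\cap Q_x=\emptyset$, then $\alpha,\alpha'\notin A$. So no edge leaves $P$, and $A\subseteq P$. In the same way, $A\cap P=\emptyset$ implies $A\subseteq Q_x$.

Consequently, the non-trivial blocks are the pairs $\{\{u,v\},\{e\}\}$ for the edges $uv$ of colour $e$, and the pairs $\{P,\{z_x\}\}$ and $\{Q_x,\{z_x\}\}$. No triple of $R$ is inside one of their sides. Hence $H_R$ is a disjoint union of stars and isolated vertices. The statements now follow from Theorem~\ref{thm:graphic} and Lemma~\ref{lem:block}(3).
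\end{proof}

\begin{theorem}\label{thm:lower}
Let $0<\varepsilon<1$. Suppose that, for all consistent triple sets $R$, one can
\begin{enumerate}
\item decide in $\OO((nm)^{1-\varepsilon})$ time whether $R$ has a proper representative subset, or
\item list $\cl(R)$ in $\OO((nm)^{1-\varepsilon}+|\cl(R)|^{2-\varepsilon})$ time.
\end{enumerate}
Then \textsc{Orthogonal Vectors} can be solved in $\OO(N^{2-\varepsilon}d^4)$ time, and the Strong Exponential Time Hypothesis is false.
\end{theorem}
\begin{proof}
Construct $R$ as above in $\OO(Nd)$ time. In case (1), Lemma~\ref{lem:ov} gives the answer directly. In case (2), the algorithm stops within $\OO(N^{2-\varepsilon}d^4)$ steps on every no-instance. We run it with this time limit, and answer ``yes'' if and only if it exceeds the limit or lists a triple $s_0t_0|z_x$.
\end{proof}

\section{Conclusion and Outlook}\label{sec:end}

The multigraph $H_R$ turns questions about representative triple sets into questions about spanning forests. It has given us the type of the matroid $M(R)$, its maximum rank on $n$ leaves, and fast algorithms. Further consequences are immediate. For example, the matrix-tree theorem counts the minimum representative sets in polynomial time, and the triples that lie in all representative sets are the bridges of $H_R$.

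Several problems remain. Our cubic algorithm is randomized; applying the deterministic version to $R_0$ gives $\OO(n^3\log^3n)$, and it would be interesting to remove these logarithms. The instances in Section~\ref{sec:lower} are sparse, so they leave open the exact complexity of finding a minimum representative set when $m$ is of order $n^2$. Finally, Theorem~\ref{thm:converse} does not determine which non-simple graphic matroids occur without additional coloops.

\begin{thebibliography}{99}\small

\bibitem{Aho} A.~V. Aho, Y.~Sagiv, T.~G. Szymanski and J.~D. Ullman. Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions. \emph{SIAM J. Comput.} 10 (1981), 405--421.

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}, 4th ed. Wiley, 2016.

\bibitem{Bryant} D.~Bryant. \emph{Building Trees, Hunting for Trees, and Comparing Trees}. PhD thesis, University of Canterbury, 1997.

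\bibitem{BS} D.~Bryant and M.~Steel. Extension operations on sets of leaf-labelled trees. \emph{Adv. Appl. Math.} 16 (1995), 425--453.

\bibitem{ELH} P.~A. Ebert, A.~Lindeberg and M.~Hellmuth. Novel triple-based problems for the construction of phylogenetic networks via least common ancestors. arXiv:2606.24415, 2026.

\bibitem{ES} S.~Even and Y.~Shiloach. An on-line edge-deletion problem. \emph{J. ACM} 28 (1981), 1--4.

\bibitem{FT} M.~L. Fredman and R.~E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. \emph{J. ACM} 34 (1987), 596--615.

\bibitem{GSS} S.~Gr\"unewald, M.~Steel and M.~S. Swenson. Closure operations in phylogenetics. \emph{Math. Biosci.} 208 (2007), 521--537.

\bibitem{HKW} M.~R. Henzinger, V.~King and T.~Warnow. Constructing a tree from homeomorphic subtrees, with applications to computational evolutionary biology. \emph{Algorithmica} 24 (1999), 1--13.

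\bibitem{HLT} J.~Holm, K.~de Lichtenberg and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM} 48 (2001), 723--760.

\bibitem{Johnson} M.~P. Johnson. Deciding the closure of inconsistent rooted triples is NP-complete. arXiv:1807.00030, 2018.

\bibitem{LAMSH} A.~Lindeberg, A.~Alfonsson, V.~Moulton, G.~E. Scholz and M.~Hellmuth. Inferring DAGs and phylogenetic networks from least common ancestors. arXiv:2511.07965, 2025.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}, 2nd ed. Oxford University Press, 2011.

\bibitem{SH} C.~R. Seemann and M.~Hellmuth. The matroid structure of representative triple sets and triple-closure computation. \emph{European J. Combin.} 70 (2018), 384--407. Numbering as in arXiv:1707.01667.

\bibitem{Steel} M.~Steel. The complexity of reconstructing trees from qualitative characters and subtrees. \emph{J. Classification} 9 (1992), 91--116.

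\bibitem{Thorup} M.~Thorup. Decremental dynamic connectivity. \emph{J. Algorithms} 33 (1999), 229--243. Preliminary version in \emph{Proc. SODA 1997}.

\bibitem{Williams} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret. Comput. Sci.} 348 (2005), 357--365.

\end{thebibliography}
\end{document}
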